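# A short minimax proof of the local-to-global convexity principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birtea, Ortega and Ratiu proved that a closed, locally fibre connected map with local convexity data has convex image and connected fibres, and is open onto its image. We give a self-contained proof of about one page. We join two points by a finite chain and minimise the largest distance from the image of the chain to the segment between the images of its ends. Closedness shows that the minimum is attained, and local convexity shows that it is zero. No quotient space, path length or geodesic is used. The proof is the same in finite and infinite dimensions, and it needs fewer hypotheses than the original.

## 1. The theorem and its earlier proofs

Topological vector spaces are real and Hausdorff. The empty set counts as connected. A *polytope* is the convex hull of a finite set.

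Let $f:X\to V$ be a continuous map into a locally convex space. Birtea, Ortega and Ratiu define what it means for $f$ to have *local convexity data* and to be *locally fibre connected* [BOR1, Definitions 2.7 and 2.15]. We use only the following parts of these two definitions.

* **(LCD)** Every point has a neighbourhood $N$ for which there is a convex set $C\supset f(N)$ such that $f:N\to C$ is open. (In [BOR1], $C$ is a cone.)
* **(LFC)** Every point has a neighbourhood that meets at most one connected component of each fibre of $f$.

Their local-to-global principle is the following.

**Theorem A** [BOR1, Theorem 2.28]. *Let $X$ be connected, locally connected, first countable and normal, and let $V$ be finite dimensional. Let $f:X\to V$ be a continuous closed map that has local convexity data and is locally fibre connected. Then the fibres of $f$ are connected, $f$ is open onto its image, and $f(X)$ is closed and convex.*

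Together with the local normal form, this gives the Atiyah–Guillemin–Sternberg convexity theorem for closed momentum maps. The same paper extends Theorem A to convex targets (Remark 2.29) and to dual Banach spaces (Theorem 2.31). It also proves a convexity theorem for maps that are open onto their image (Theorem 2.13). We prove all of these statements.

### Earlier proofs

For the inclusion map of a closed set, the principle is due to Tietze [T] and Nakajima [N], and to Klee [Kl] in infinite dimensions. For general maps I know of the following approaches.

* Condevaux, Dazord and Molino [CDM] and Hilgert, Neeb and Plank [HNP] treat proper maps. They form the space $X_f$ of components of fibres, give it a length metric, and show that shortest paths exist and map to segments.
* Birtea, Ortega and Ratiu [BOR1] extend this method to closed maps. They prove that $X\to X_f$ is open and closed, that $X_f$ is Hausdorff and metrizable, and, by Vaĭnšteĭn's lemma, that its closed balls are compact. They then construct shortest paths by bisection. In [BOR2] the Hopf–Rinow–Cohn-Vossen theorem replaces the last step, and the target is a length space.
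* Bjorndahl and Karshon [BK] give the most elementary proof I know, for proper maps to convex subsets of $\mathbb R^n$. They use compactness of the fibres to spread the local hypotheses to a neighbourhood of a whole fibre component. They then introduce a length pseudometric and construct midpoints.
* Zung [Z, Lemmas 3.7 and 3.8] treats proper, locally injective affine maps on locally convex affine manifolds. In this setting the fibres have already been collapsed.
* Rump and Santoso [RS] study convexity of the image for abstract convexity spaces. They use a different quotient, built from neighbourhood filters, and minimise a compact convex set by Zorn's lemma. See also Section 5.

## 2. What is new

Let $f$ be a continuous map from $X$ to a topological vector space. Call an open set $U\subset X$ a **chart** if

1. $f(U)$ is convex;
2. $f:U\to f(U)$ is open;
3. $U$ meets at most one component of each fibre of $f$.

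Conditions (LCD) and (LFC) give a chart around every point (Lemma 4).

**Theorem 1.** *Let $T$ be a convex subset of a topological vector space $V$. Let $X$ be connected, and let $f:X\to T$ be a continuous closed map whose charts cover $X$. Assume that $X$ is normal, or only that $f^{-1}(P)$ is normal for every polytope $P\subset T$. Then:*

**(a)** *$f^{-1}(K)$ is connected for every convex $K\subset V$. In particular, the fibres are connected.*

**(b)** *$f(X)$ is convex and closed in $T$.*

**(c)** *$f:X\to f(X)$ is open.*

The main contribution is the proof. The earlier proofs for general maps first organise the fibres, by a quotient or by patching along them, and then construct a geodesic. We do neither. We minimise one real number over finite sequences of points of $X$.

The statement is also more general than those of [BOR1]. First countability and local connectedness are not assumed. The space $V$ need not be finite dimensional, a dual space, complete or metrizable.

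Beyond elementary point-set topology, the proof uses one standard fact: a finite-dimensional subspace of $V$ carries its Euclidean topology.

**Credit for ideas.** Knop [Kn] introduced property (a) as the definition of convexity for Hamiltonian manifolds. Working inside the convex hull of finitely many points, and shrinking a convex set instead of a length, appear in [RS]. The minimax is of mountain-pass type, and is a point-set analogue of the Morse-theoretic connectedness arguments of Atiyah [A] and Kirwan [Ki]. Normality and closedness are combined as in [BOR1, Lemma 2.21]. The proof of (c) condenses an argument of Benoist [B, Lemma 3.7], also found in [BOR1, Lemma 2.16]. No result of these papers is assumed.

## 3. Proof of Theorem 1

A **chain in** $Z\subset X$ is a finite sequence $z_0,\dots,z_n$ of points of $Z$ in which any two consecutive points lie in a common chart. The charts need not be contained in $Z$.

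**Lemma 2.** *Let $K\subset V$ be convex, let $Z=f^{-1}(K)$, and let $x,y\in Z$. There is a chain in $Z$ from $x$ to $y$ if and only if every clopen subset of $Z$ that contains $x$ also contains $y$.*

*Proof.* Consider the set of points reached from $x$ by chains in $Z$. For each chart $U$, this set either contains $U\cap Z$ or misses it. It is therefore clopen in $Z$, which proves "if".

Conversely, let $Z$ be the disjoint union of relatively open sets $A$ and $B$, and let $U$ be a chart. The sets $f(U\cap A)$ and $f(U\cap B)$ cover $f(U)\cap K$. They are open in it by condition 2: if $A=O\cap Z$ with $O$ open, then $f(U\cap A)=f(U\cap O)\cap K$, and likewise for $B$. They are disjoint by condition 3, since each component of a fibre in $Z$ lies wholly in $A$ or wholly in $B$. But $f(U)\cap K$ is convex, hence connected, so one of the two sets is empty. Thus no chart meets both $A$ and $B$, and no chain in $Z$ passes from $A$ to $B$. ∎

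**Proposition 3.** *Any two points $x,y\in X$ are joined by a chain in $f^{-1}(S)$, where $S$ is the segment $[f(x),f(y)]$.*

*Proof.* Since $X$ is connected, Lemma 2 with $K=V$ gives a chain from $x$ to $y$. Let $P$ be the convex hull of its image. Then $P$ is a compact polytope and $S\subset P\subset T$. The set $Y=f^{-1}(P)$ is closed in $X$ and normal.

Fix a norm on the linear span of $P$. The function $h(v)=\operatorname{dist}(v,S)$ is continuous and convex on $P$. For $t\ge0$ put
$$X_t=\{z\in Y: h(f(z))\le t\}.$$
These sets increase with $t$, are closed, and contain $x$ and $y$. Each is the preimage of a convex set, so Lemma 2 applies to it. Define
$$c=\inf\{t\ge 0:\ \text{some chain in }X_t\text{ joins }x\text{ to }y\}.$$
The chain we started with shows that $c<\infty$. Since $X_0=f^{-1}(S)$, it suffices to show that the infimum is attained and equals $0$.

**Step 1: the infimum is attained.** Suppose not. By Lemma 2, $X_c$ is the disjoint union of closed sets $A\ni x$ and $B\ni y$. Choose disjoint open subsets $A'\supset A$ and $B'\supset B$ of $Y$, and put $F=Y\setminus(A'\cup B')$.

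As $f$ is closed, $f(F)$ is a closed subset of $P$, hence compact. On it $h>c$, so there is $t>c$ with $h>t$ on $f(F)$. This means that $X_t\subset A'\cup B'$. Then $A'\cap X_t$ is clopen in $X_t$ and contains $x$ but not $y$. By Lemma 2, no chain in $X_t$ joins $x$ to $y$. This contradicts $t>c$.

**Step 2: $c=0$.** Suppose that $c>0$. Take a chain $x=z_0,\dots,z_n=y$ in $X_c$, and charts $U_i$ containing $z_{i-1}$ and $z_i$. We keep the charts and move the points, one after another, into the set
$$L=\{z\in Y:h(f(z))<c\}.$$

Put $w_0=x\in U_1\cap L$. Let $1\le i<n$, and suppose that $w_{i-1}\in U_i\cap L$ has been chosen. For $0<\varepsilon<1$, the point
$$v_\varepsilon=(1-\varepsilon)f(z_i)+\varepsilon f(w_{i-1})$$
lies in the convex set $f(U_i)\cap P$, and $h(v_\varepsilon)<c$ because $h$ is convex. By condition 2, $f(U_i\cap U_{i+1})$ is a neighbourhood of $f(z_i)$ in $f(U_i)$. It therefore contains $v_\varepsilon$ for small $\varepsilon$. For such an $\varepsilon$, choose $w_i\in U_i\cap U_{i+1}$ with $f(w_i)=v_\varepsilon$. Then $w_i\in U_{i+1}\cap L$, and the induction continues.

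Finally put $w_n=y\in U_n\cap L$. The sequence $w_0,\dots,w_n$ is a chain from $x$ to $y$ in $X_t$, where $t=\max_i h(f(w_i))<c$. This contradicts the definition of $c$. ∎

**Proof of (a).** If $x,y\in f^{-1}(K)$, then $[f(x),f(y)]\subset K$. By Proposition 3, a chain in $f^{-1}(K)$ joins $x$ to $y$. By Lemma 2, $f^{-1}(K)$ is connected.

**Proof of (b).** Let $S=[f(x),f(y)]$. By (a), $f(f^{-1}(S))$ is a connected subset of $S$. It contains both ends of $S$, so it equals $S$. Hence $f(X)$ is convex. It is closed in $T$ because $f$ is closed.

**Proof of (c).** Let $O\subset X$ be open, and let $G\supset O$ be the interior of $f^{-1}(f(O))$. For a chart $U$, the set $U\cap f^{-1}(f(U\cap G))$ is open by condition 2. It lies in $f^{-1}(f(O))$, hence in $G$. So if two points of a chart have the same image and one of them is in $G$, then both are.

By Proposition 3, any two points of a fibre are joined by a chain in that fibre. Thus $G$ is a union of fibres, and so $G=f^{-1}(f(O))$. Therefore $f(X)\setminus f(O)=f(X\setminus G)$, which is closed in $T$. ∎

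## 4. The theorems of Birtea, Ortega and Ratiu

It remains to match the hypotheses. In this section $V$ is locally convex.

**Lemma 4.** *If $f$ satisfies (LCD), every point lies in an open set satisfying conditions 1 and 2. If $f$ also satisfies (LFC), every point lies in a chart.*

*Proof.* Given $x$, take $N$ and $C$ from (LCD), and shrink $N$ to an open neighbourhood of $x$. If (LFC) holds, shrink it further so that it satisfies condition 3, which passes to subsets. The map $f:N\to C$ is still open. So there is a convex open set $B\ni f(x)$ with $B\cap C\subset f(N)$. The open set $U=N\cap f^{-1}(B)$ contains $x$, and $f$ maps it openly onto the convex set $B\cap C$. ∎

**Proof of Theorem A and of [BOR1, Remark 2.29].** Combine Lemma 4 and Theorem 1, taking for $T$ the space $V$ or the given convex subset of $V$. ∎

**Corollary 5** (contains [BOR1, Theorem 2.31]). *Let $V$ be the dual of a Banach space, and let $X$ be connected and normal. Let $f:X\to V$ be norm continuous and weak\* closed, and suppose that it satisfies (LCD) and (LFC). Then the fibres of $f$ are connected, $f(X)$ is convex and weak\* closed, and $f$ is open onto its image for both topologies.*

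*Proof.* If $E\subset f(X)$ is relatively norm closed, then $f^{-1}(E)$ is closed, so $E=f(f^{-1}(E))$ is weak\* closed. Hence $f(X)$ is weak\* closed, and the two topologies agree on it. Weak\* closed sets are norm closed, so $f$ is also a closed map for the norm. Apply Lemma 4 and Theorem 1. ∎

**Corollary 6** (contains [BOR1, Theorem 2.13]). *Let $X$ be connected. Let $f:X\to V$ be continuous and open onto its image, and suppose that it satisfies (LCD). Then $f(X)$ is locally convex. If $f(X)$ is closed in a convex set $T\subset V$, then it is convex.*

*Proof.* By Lemma 4, $f(X)$ is covered by convex sets $f(U)$ with $U$ open. These sets are open in $f(X)$, which proves local convexity. They are also charts for the inclusion $f(X)\to T$. This inclusion is a closed map with connected domain. For each polytope $P$, the set $f(X)\cap P$ is metrizable, hence normal. Apply Theorem 1(b) to the inclusion. ∎

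In [BOR1] this last statement rests on Klee's theorem, which is not needed here.

**Proper maps.** Suppose that $X$ is Hausdorff and $f$ is proper. Then $f^{-1}(P)$ is compact Hausdorff, hence normal, for every polytope $P\subset T$. So Theorem 1 also gives convexity, connectedness of fibres and openness under the hypotheses of [HNP]. It contains [BK, Theorem 10] as well: the neighbourhoods assumed there map openly onto convex sets with connected fibres, so they are charts.

## 5. Two examples on the hypotheses

**Some separation hypothesis is needed.** Glue two copies of $[0,1]$ along $(0,1]$, and map the result to $[0,1]$ in the obvious way. The domain is connected, the map is closed, and the two copies are charts. The fibre over $0$ is disconnected.

**Condition 3 is needed, even for convexity of the image.** In $\mathbb C=\mathbb R^2$, let $R_1=[-4,4]\times[-3,3]$ and $R_2=[-3,3]\times[-4,4]$. Put $J(\zeta)=\zeta+1/\zeta$ and
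$$X=\{|\zeta|\ge1,\ J(\zeta)\in R_1\}\ \cup\ \{0<|\zeta|\le1,\ J(\zeta)\in R_2\}.$$

The map $J:\mathbb C\setminus\{0\}\to\mathbb C$ is proper and open. It sends the unit circle onto $[-2,2]$, and each side of the circle homeomorphically onto $\mathbb C\setminus[-2,2]$. Hence $X$ is compact and connected, and it contains a neighbourhood of the circle.

The restriction $J|_X$ satisfies (LCD), with $C=\mathbb C$ at points of the circle, $C=R_1$ outside it, and $C=R_2$ inside it. By Lemma 4, $X$ is covered by open sets satisfying conditions 1 and 2. Yet $J(X)=R_1\cup R_2$ is not convex.

This example appears to conflict with the assertion in [RS] that convexity of the image holds without local fibre connectedness. Nothing above depends on that assertion.
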